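\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,booktabs,float}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tT}{\widetilde{T}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{An Elementary Proof that $M_{24}$-twisted Product Expansions are Modular}
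\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove that the products which Cheng and Duncan attached to the conjugacy classes of $M_{24}$ of prime power level are meromorphic Siegel modular forms. The theory of Borcherds products is not used. We continue the products to the whole Siegel upper half space by sorting the matrices in a Hecke sum according to their bottom rows. The remaining arithmetic is done by hand.
\end{abstract}

\maketitle

\section{Introduction}

Moonshine attaches modular objects to the conjugacy classes of a finite group. For the Monster, twisted infinite products are central to Borcherds's proof~\cite{Bo92} of the Conway--Norton conjecture. A moonshine for the Mathieu group $M_{24}$ was observed in the elliptic genus of $K3$ surfaces by Eguchi, Ooguri, and Tachikawa~\cite{EOT11}, and established by Gannon~\cite{Ga16}. It comes with twisted products $\Phi_g$ of its own, which were introduced by Cheng~\cite{Ch10} and are recalled in~\eqref{eq:product}.

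Let $\HS_2$ be the set of complex symmetric $2\times 2$ matrices with positive definite imaginary part, and let $\Gamma_0^{(2)}(N)$ consist of those $\gamma=\smat ABCD\in\Sp_2(\ZZ)$ for which $N$ divides $C$. By a meromorphic Siegel modular form of level $N$ and weight $k\in\ZZ$ we mean a meromorphic function $\Phi$ on $\HS_2$ such that
\[
  \Phi\big((AZ+B)(CZ+D)^{-1}\big)=\kappa(\gamma)\det(CZ+D)^k\,\Phi(Z)
  \qquad\text{for all }\gamma\in\Gamma_0^{(2)}(N),
\]
where $\kappa$ is a character. View $g\in M_{24}$ as a permutation of $24$ points. Write $N_g$ for the product of the lengths of its shortest and its longest cycle, and $2k_g+4$ for the number of its cycles. Cheng and Duncan conjectured that $\Phi_g$ is a Siegel modular form of level $N_g$ \cite[Conjecture~4.1]{CD12}. Our subject is the main theorem of Raum's paper~\cite{Ra12}, which concerns all $g$ for which $N_g$ is a prime power.

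\begin{theorem}\label{thm:main}
For each class $g$ in Table~\ref{tab:levels}, the product $\Phi_g$ continues to a meromorphic Siegel modular form of level $N_g$ and weight $k_g$.
\end{theorem}

\begin{table}[H]
\begin{tabular}{llrr@{\hspace{4em}}llrr}
\toprule
$g$ & cycle shape & $N_g$ & $k_g$ & $g$ & cycle shape & $N_g$ & $k_g$\\
\midrule
1A & $1^{24}$ & 1 & 10 & 4C & $4^6$ & 16 & 1\\
2A & $1^8 2^8$ & 2 & 6 & 5A & $1^4 5^4$ & 5 & 2\\
2B & $2^{12}$ & 4 & 4 & 7AB & $1^3 7^3$ & 7 & 1\\
3A & $1^6 3^6$ & 3 & 4 & 8A & $1^2 2^1 4^1 8^2$ & 8 & 1\\
3B & $3^8$ & 9 & 2 & 11A & $1^2 11^2$ & 11 & 0\\
4A & $2^4 4^4$ & 8 & 2 & 23AB & $1^1 23^1$ & 23 & $-1$\\
4B & $1^4 2^2 4^4$ & 4 & 3\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{The classes of prime power level.}
\label{tab:levels}
\end{table}

The weights agree with those in~\cite{WW25}. For 8A, the value $\frac12$ is listed in~\cite{Ra12}; this is one of several cases whose computation was corrected in~\cite{GS21}.

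Raum's method is to write a power of $\Phi_g$ as a product of rescaled Borcherds products in the sense of Cl\'ery and Gritsenko~\cite{CG11}, with data found by computer. Govindarajan and Samanta~\cite{GS21} extended this to all classes. Persson and Volpato~\cite{PV14} obtained the transformation laws for all classes by means of equivariant Hecke operators. As Wang and Williams~\cite{WW25} point out, one must also show that $\Phi_g$ itself has a single-valued continuation to $\HS_2$, since its zeros and poles need not meet the region where the product converges. They prove this for all classes. Their proof combines Borcherds's regularized theta lift~\cite{Bo98}, an isomorphism between tuples of Jacobi forms and modular forms for a Weil representation, and a computation of Fourier expansions at all cusps.

We obtain the continuation directly. Up to an explicit factor, $\Phi_g$ is $\exp(-\sum_m H_m)$, where $H_m$ is a sum over classes of integral matrices of determinant $m$. Represent each class by a matrix that moves the elliptic variable high up in the upper half plane. Locally, only matrices with finitely many different bottom rows obstruct convergence, and each of these rows contributes an explicit sum of series $-\log(1-X)$. It remains to see that the logarithms have integral coefficients. At prime power level, this comes down to the transformation $\tau\mapsto-1/\tau$ and a few leading terms.

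Several ingredients are taken from earlier work. Deducing modularity from a Hecke sum, a symmetry, and a set of generators is the method of~\cite{Bo95,GN98,AI05,CG11}. The Hecke sum for $\Phi_g$ appears in~\cite{Go12,PV14}. Our integrality condition is, up to notation, the one in~\cite{WW25}, so Theorem~\ref{thm:continuation} can also be extracted from~\cite{Bo98,WW25}. Borcherds's first construction~\cite{Bo95} avoids the theta lift, too, using instead the asymptotics of Fourier coefficients supplied by the circle method. Reduction of Hecke translates is used in \cite[Section~2]{CG11} to prove convergence of additive lifts. What we contribute is the short proof of the continuation and the short verification of integrality.

Section~\ref{sec:prelim} collects classical facts. In Section~\ref{sec:continuation} we prove the continuation theorem, for any level. The products $\Phi_g$ are defined in Section~\ref{sec:CD}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} comments on the other classes.

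\section{Preliminaries}\label{sec:prelim}

Points of $\HS_2$ are written $Z=\smat{\tau}{z}{z}{\omega}=(\tau,z,\omega)$. Put $e(x)=\exp(2\pi i x)$, $q=e(\tau)$, $\zeta=e(z)$, and $s=e(\omega)$. The upper half plane is denoted by $\HS$. We let $S=\smat0{-1}10$, $T=\smat1101$, and $e_1=\binom10$.

\subsection{Elliptic modular forms}

For an integer $l>1$, the Eisenstein series
\[
  \Lambda_l(\tau)=\frac{l}{24}\big(lE_2(l\tau)-E_2(\tau)\big)
  =l\Big(\frac{l-1}{24}+\sum_{0<n<l}\sigma_1(n)q^n+O(q^l)\Big)
\]
has weight $2$ for $\Gamma_0(l)$. We also need two cusp forms of weight $2$, for $\Gamma_0(11)$ and $\Gamma_0(23)$. With $u=\eta(\tau)\eta(23\tau)$ and $\theta=\sum_{a,b\in\ZZ}q^{a^2+ab+6b^2}$, they are
\begin{align*}
  f_{11}&=\eta(\tau)^2\eta(11\tau)^2=q-2q^2+O(q^3),\\
  f_{23}&=u\theta+2u^2=q+3q^2-7q^3-4q^4+6q^5+O(q^6).
\end{align*}
The inversion formulas for $E_2$, $\eta$, and $\theta$ give
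\begin{equation}\label{eq:inversion}
  f|_2S=-\frac1l f\Big(\frac\tau l\Big)\quad\text{for } f=\Lambda_l,\ f_l,
  \qquad
  \Big(\prod_l\eta(l\tau)^{r_l}\Big)\Big|_2S=-\prod_l l^{-r_l/2}\eta\Big(\frac\tau l\Big)^{r_l}
  \quad\text{if }\sum_l r_l=4 .
\end{equation}
If $\gamma\in\SL_2(\ZZ)$ has bottom left entry $c$, then $\smat l001\gamma\in\SL_2(\ZZ)\smat{\gcd(c,l)}{*}{0}{*}$. This yields the familiar formulas
\begin{equation}\label{eq:cusps}
  (\Lambda_l|_2\gamma)(i\infty)=\frac{\gcd(c,l)^2-l}{24},
  \qquad
  \operatorname{ord}_{\gamma\infty}\eta(l\tau)=\frac{\gcd(c,l)^2}{24\,l},
\end{equation}
where the order is measured in powers of $q$.

\subsection{Jacobi forms of index 1}

Our reference is~\cite{EZ85}. The two basic weak Jacobi forms of index $1$ for $\SL_2(\ZZ)$, of weights $0$ and $-2$, are
\[
  \phi_{0,1}=\zeta+10+\zeta^{-1}+O(q),\qquad
  \phi_{-2,1}=(\zeta-2+\zeta^{-1})\prod_{n\ge1}\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}.
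\]
The weak Jacobi forms of weight $0$ and index $1$ for a congruence subgroup are the functions
\[
  \psi=\frac{\alpha}{12}\phi_{0,1}+f\phi_{-2,1},
\]
where $\alpha\in\CC$ and $f$ is a holomorphic modular form of weight $2$ for that subgroup. For $\gamma\in\SL_2(\ZZ)$, one gets $\psi|_{0,1}\gamma$ upon replacing $f$ by $f|_2\gamma$.

The \emph{polar polynomial} $\rho(\tau)$ of $\psi$ is the sum of those terms in the Fourier expansion of $\frac\alpha{12}+f$ whose exponent is less than $\frac14$. In the theta decomposition $\psi=\sum_{r\in\ZZ}h_r(\tau)q^{r^2/4}\zeta^r$, the function $h_r$ depends only on the parity of $r$. Comparing coefficients of $\zeta^0$ and $\zeta^1$, we see that
\begin{equation}\label{eq:bounded}
  h_0\quad\text{and}\quad h_1-q^{-1/4}\rho\quad\text{are bounded for }\Im\tau\ge\tfrac12 .
\end{equation}

\subsection{The Siegel upper half space}

Set $v=\Im\tau$, $y=\Im z$, and $t=\det(\Im Z)/v=\Im\omega-y^2/v$. Then $\HS_2$ is given by $v>0$ and $t>0$. A real matrix $M=\smat abcd$ of determinant $m>0$ acts on it by
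\[
  MZ=\Big(\frac{a\tau+b}{c\tau+d},\ \frac{mz}{c\tau+d},\ m\omega-\frac{mcz^2}{c\tau+d}\Big).
\]
This is the action of $M/\sqrt m\in\SL_2(\RR)$, placed in rows and columns $1$ and $3$ of $\Sp_2(\RR)$, followed by the scaling $(\tau,z,\omega)\mapsto(\tau,\sqrt m z,m\omega)$, which commutes with $\SL_2(\RR)$. Hence it is a group action, and
\begin{equation}\label{eq:vt}
  v(MZ)=\frac{mv}{|c\tau+d|^2},\qquad t(MZ)=mt .
\end{equation}

The next lemma is known; compare \cite[Lemma~1.1]{CG11}.

\begin{lemma}\label{la:generators}
The group $\Gamma_0^{(2)}(N)$ is generated by the embedded group $\Gamma_0(N)$ and the matrices with $C=0$. The latter act by $Z\mapsto UZU^{\top}+B$, with $U\in\GL_2(\ZZ)$ and $B$ integral and symmetric.
\end{lemma}

\begin{proof}
Conjugating by $U=\smat0110$, we obtain a second copy of $\Gamma_0(N)$, in rows and columns $2$ and $4$. Take an element of $\Gamma_0^{(2)}(N)$ with last row $(c_1,c_2,d_1,d_2)$, and multiply it by generators on the right. A suitable $U$ achieves $d_1=d_2$. This number is prime to $N$, so each $(c_i,d_i)$ is an integral multiple of the bottom row of a matrix in $\Gamma_0(N)$. The two copies of $\Gamma_0(N)$ therefore clear $c_1$ and $c_2$. Another $U$ turns the last row into $(0,0,0,1)$. By the symplectic relations, the second column is now $(0,1,0,0)^\top$, and rows and columns $1$ and $3$ form an element of $\Gamma_0(N)$. Dividing by this element leaves $C=0$.
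\end{proof}

\section{Continuation of product expansions}\label{sec:continuation}

A \emph{family of level $N$} is a sequence $(\psi_k)_{k\ge1}$ of weak Jacobi forms of weight $0$ and index $1$ such that $\psi_k=\psi_{\gcd(k,N)}$, and $\psi_k$ is invariant under $\Gamma_0(N/k)$ whenever $k\mid N$. Fix such a family. For a column vector $x\in\ZZ^2$, choose $k\ge1$ and $\gamma\in\SL_2(\ZZ)$ with $x\equiv k\gamma e_1\pmod N$, and put
\[
  F_x(Z)=(\psi_k|_{0,1}\gamma^{-1})(\tau,z)\,s .
\]
Suppose that $k\gamma e_1$ and $k'\gamma'e_1$ generate the same subgroup of $(\ZZ/N\ZZ)^2$, of order $N/\delta$. Then $\gcd(k,N)=\gcd(k',N)=\delta$ and $\gamma^{-1}\gamma'\in\Gamma_0(N/\delta)$. Thus $F_x$ is well defined and \emph{depends only on the subgroup that $x$ generates modulo $N$}. By construction,
\begin{equation}\label{eq:equivariance}
  F_{\gamma x}(\gamma Z)=F_x(Z)\qquad\text{for }\gamma\in\SL_2(\ZZ).
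\end{equation}

Let $\cM_m$ be the set of integral $2\times2$ matrices of determinant $m\ge1$. By~\eqref{eq:equivariance}, we may define
\begin{equation}\label{eq:hecke}
  H_m(Z)=\frac1m\sum_{M\in\SL_2(\ZZ)\backslash\cM_m}F_{Me_1}(MZ)
  =\frac{s^m}{m}\sum_{kd=m}\ \sum_{b\bmod d}\psi_k\Big(\frac{k\tau+b}{d},kz\Big).
\end{equation}
If $\gamma\in\Gamma_0(N)$, then $M\gamma e_1$ is a unit multiple of $Me_1$ modulo $N$. Substituting $M\gamma$ for $M$ therefore shows that
\begin{equation}\label{eq:invariance}
  H_m(\gamma Z)=H_m(Z)\qquad\text{for }\gamma\in\Gamma_0(N).
\end{equation}

For $x=\binom ac$, let $\rho_x=\rho_{a,c}$ be the polar polynomial of the Jacobi form $F_x/s$. It has period $N$ in $a$, so there is a unique expansion
\[
  \rho_{a,c}(\tau)=\sum_{\nu,\,\xi}\mu_c(\nu,\xi)\,\xi^aq^\nu,
\]
in which $\nu$ runs through $\frac1N\ZZ\cap[0,\frac14)$ and $\xi$ through the $N$th roots of unity.

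\begin{definition}
The family is \emph{integral} if all $\mu_c(\nu,\xi)$ are integers.
\end{definition}

\begin{theorem}\label{thm:continuation}
For an integral family there is a meromorphic function $\Psi$ on $\HS_2$ with the following property. If $(\tau,z)$ stays in a compact set and $t$ is sufficiently large, then $\sum_{m\ge1}H_m$ converges uniformly and $\Psi=\exp(-\sum_{m\ge1}H_m)$.
\end{theorem}

\begin{proof}
Let $K\subset\HS\times\CC$ be open, convex, and relatively compact, and let $\epsilon>0$. The connected sets $\cD=\{Z:(\tau,z)\in K,\ t>\epsilon\}$ exhaust $\HS_2$. By the identity theorem, it suffices to construct $\Psi$ on each of them.

Put $P_x(Z)=\rho_x(\tau)\sum_{r\text{ odd}}q^{(r^2-1)/4}\zeta^rs$. Since $|q^{r^2/4}\zeta^rs|=e^{-2\pi t}e^{-2\pi v(r/2+y/v)^2}$, we deduce from~\eqref{eq:bounded} that
\begin{equation}\label{eq:estimate}
  F_x-P_x=O\big(e^{-2\pi t}\big),\qquad F_x=O\big(e^{-2\pi(t-v/4)}\big)\qquad\text{for }v\ge\tfrac12 .
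\end{equation}
The constants depend only on the family, as there are finitely many $F_x$. Equation~\eqref{eq:equivariance} for $\gamma=T$ gives $\rho_{a+c,c}(\tau+1)=\rho_{a,c}(\tau)$. Hence $P_{Tx}(TZ)=P_x(Z)$, and
\begin{equation}\label{eq:support}
  \xi^c\,e(\nu)=1\qquad\text{whenever }\mu_c(\nu,\xi)\ne0 .
\end{equation}
For a nonzero row $w\in\ZZ^2$, we can thus define
\[
  H_{m,w}(Z)=\frac1m\sum_{\substack{M\in\langle T\rangle\backslash\cM_m\\ \text{with bottom row }w}}P_{Me_1}(MZ).
\]

\emph{Step 1: Finitely many rows obstruct convergence.}
Only finitely many nonzero rows $(c,d)$ satisfy $v/|c\tau+d|^2>2\epsilon$ at some point of $K$. Let $W$ consist of one row from each such pair $\pm(c,d)$. We claim that
\begin{equation}\label{eq:remainder}
  H_m-\sum_{w\in W}H_{m,w}=O\big(me^{-\pi\epsilon m}\big)\qquad\text{uniformly on $\cD$, as $m\to\infty$.}
\end{equation}
Take $m$ so large that $mv/|c\tau+d|^2>1$ on $K$ for all $(c,d)\in W$, and fix $Z\in\cD$. The matrices $M$ occurring in the $H_{m,w}$, $w\in W$, satisfy $\Im M\tau>1$. Two points of imaginary part greater than $1$ can only be related by elements of $\SL_2(\ZZ)$ that lie in $\pm\langle T\rangle$. So these matrices represent distinct cosets in~\eqref{eq:hecke}. By~\eqref{eq:vt} and~\eqref{eq:estimate}, each of them has $(F_{Me_1}-P_{Me_1})(MZ)=O(e^{-2\pi\epsilon m})$.

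Represent every other coset by a matrix $M$ with $\Im M\tau\ge\frac12$. Its bottom row is not in $\pm W$, so $\Im M\tau\le2\epsilon m$, and~\eqref{eq:estimate} gives $F_{Me_1}(MZ)=O(e^{-\pi\epsilon m})$. There are $\sigma_1(m)\le m^2$ cosets in all, which proves~\eqref{eq:remainder}.

The left hand side of~\eqref{eq:remainder} therefore sums to a holomorphic function on $\cD$. It remains to continue $\exp(-\sum_mH_{m,w})$ for a single row $w$.

\emph{Step 2: Each row contributes a convergent product.}
Write $w=(c,d)=\delta(c',d')$ with $\delta=\gcd(c,d)$. Choose $\gamma=\smat{a'}{b'}{c'}{d'}\in\SL_2(\ZZ)$, and let $\gamma Z=(\tau',z',\omega')$. Modulo $\langle T\rangle$, the matrices of positive determinant with bottom row $w$ are $M=\smat lj0\delta\gamma$, where $l\ge1$ and $0\le j<\delta$. They satisfy
\[
  m=l\delta,\qquad Me_1=\binom{la'+jc'}{c},\qquad MZ=\Big(\frac{l\tau'+j}{\delta},\,lz',\,l\delta\omega'\Big).
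\]
Given $\nu$, $\xi$, and an odd integer $r$, abbreviate
\[
  n=\nu+\frac{r^2-1}{4},\qquad
  \lambda=\xi^{c'}e\Big(\frac n\delta\Big),\qquad
  X=\xi^{a'}e\Big(\frac{n\tau'}{\delta}+rz'+\delta\omega'\Big).
\]
As $n$ grows quadratically in $r$, the series $\sum_{\nu,\xi,r}|X|$ converges locally uniformly on all of $\HS_2$. On $\cD$, it tends to $0$ uniformly as $t\to\infty$. For large $t$, we may hence insert the definition of $P_x$ and rearrange:
\[
  \sum_{m\ge1}H_{m,w}
  =\sum_{\nu,\,\xi,\,r}\mu_c(\nu,\xi)\,\Big(\frac1\delta\sum_{j=0}^{\delta-1}\lambda^j\Big)\sum_{l\ge1}\frac{X^l}{l}.
\]
If $\mu_c(\nu,\xi)\neq0$, then $\lambda^\delta=1$ by~\eqref{eq:support}. The bracket is then $1$ for $\lambda=1$, and $0$ otherwise. Consequently,
\begin{equation}\label{eq:rowproduct}
  \exp\Big(-\sum_{m\ge1}H_{m,w}\Big)=\prod_{\nu,\,\xi,\,r\,:\ \lambda=1}(1-X)^{\mu_c(\nu,\xi)} .
\end{equation}
The exponents are bounded integers, and $\sum|X|$ converges locally uniformly. So the right hand side is meromorphic on $\HS_2$.
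\end{proof}

\section{The product expansions of Cheng and Duncan}\label{sec:CD}

Let $g$ be a class in Table~\ref{tab:levels}. Write $n_g$ for its order and $\chi(g)$ for its number of fixed points. Its twisted elliptic genus is
\[
  \cZ_g=\frac{\chi(g)}{12}\phi_{0,1}+\tT_g\,\phi_{-2,1}=\sum_{n,r\in\ZZ}c_g(4n-r^2)q^n\zeta^r,
\]
where $\tT_g$ is the modular form of weight $2$ for $\Gamma_0(N_g)$ in Table~\ref{tab:data}. These are the standard functions of \cite[Table~2]{CD12}; for 23AB we follow the expression in \cite[Section~2.4]{GS21}.\footnote{The coordinates tabulated in the appendix of~\cite{Ra12} differ from the standard functions for 3B, 4C, and 23AB.} The constant term of $\tT_g$ is $2-\chi(g)/12$. Therefore
\[
  c_g(-1)=2,\qquad c_g(0)=\chi(g)-4,\qquad c_g(D)=0\quad\text{for }D<-1 .
\]
The cycle shapes show that the squares of 4A, 4B, 4C, 8A lie in 2A, 2A, 2B, 4B, and that $\psi_k=\cZ_{g^k}$ is a family of level $N_g$. We call it the family of $g$.

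\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lr@{\hspace{2.5em}}l@{\hspace{2.5em}}l}
\toprule
$g$ & $\chi(g)$ & $\tT_g$ & $\rho_{0,1}$\\
\midrule
1A & 24 & $0$ & $2$\\
2A & 8 & $16\Lambda_2$ & $0$\\
3A & 6 & $6\Lambda_3$ & $0$\\
4B & 4 & $4(\Lambda_4-\Lambda_2)$ & $0$\\
5A & 4 & $2\Lambda_5$ & $-2q^{1/5}$\\
7AB & 3 & $\Lambda_7$ & $-q^{1/7}$\\
8A & 2 & $\Lambda_8-\Lambda_4$ & $-q^{1/8}$\\
11A & 2 & $\frac25(\Lambda_{11}-11f_{11})$ & $-2q^{2/11}$\\
23AB & 1 & $\frac1{11}(\Lambda_{23}-23f_{23})$ & $-q^{3/23}-q^{4/23}$\\
\midrule
2B & 0 & $2\eta(\tau)^8/\eta(2\tau)^4$ & $0$\\
3B & 0 & $2\eta(\tau)^6/\eta(3\tau)^2$ & $-6q^{2/9}$\\
4A & 0 & $2\eta(2\tau)^8/\eta(4\tau)^4$ & $-2q^{1/8}$\\
4C & 0 & $2\eta(\tau)^4\eta(2\tau)^2/\eta(4\tau)^2$ & $-4q^{3/16}$\\
\bottomrule
\end{tabular}
\vspace{1ex}
\caption{The data defining $\cZ_g$. The last column is derived in the proof of Proposition~\ref{prop:integral}.}
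\label{tab:data}
\end{table}

The product in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:product}
  \Phi_g(Z)=q\zeta s\prod_{(n,r,d)>0}\exp\Big(-\sum_{k\ge1}\frac{c_{g^k}(4nd-r^2)}{k}\,(q^n\zeta^rs^d)^k\Big).
\end{equation}
Here a triple of integers is positive if the first nonzero entry of $(n,d,-r)$ is positive. Only triples with $n,d\ge0$ and $|r|\le n+d+1$ contribute. As coefficients of finitely many weakly holomorphic modular forms, the $c_{g^k}(D)$ are $O(e^{C\sqrt{|D|}})$ for some $C$. For large $R$, the series in~\eqref{eq:product}, taken over all $n,r,d,k$, thus converges absolutely on
\[
  \cU=\{Z\,:\,\Im\tau>R,\ \Im\omega>R,\ -1<\Im z<0\}.
\]
On $\cU$, the function $\Phi_g$ is visibly symmetric in $\tau$ and $\omega$.

If $g$ has cycle shape $\prod l^{b_l}$, put $\eta_g(\tau)=\prod\eta(l\tau)^{b_l}$. This eta product is a modular form of weight $k_g+2$ with a Dirichlet character for $\Gamma_0(N_g)$; see \cite[Section~1]{CD12}. We have $\exp(-\sum_k\chi(g^k)q^{nk}/k)=\prod_l(1-q^{nl})^{b_l}$. Hence $q\zeta$ and the factors with $d=0$ in~\eqref{eq:product} multiply to $\eta_g\phi_{-2,1}$. On the other hand, carrying out the sum over $b$ in~\eqref{eq:hecke} gives
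\begin{equation}\label{eq:heckefourier}
  H_m=\sum_{kd=m}\frac1k\sum_{n,r\in\ZZ}c_{g^k}(4nd-r^2)\,(q^n\zeta^rs^d)^k .
\end{equation}
We arrive at the formula of~\cite{Go12,PV14}:
\begin{equation}\label{eq:FJ}
  \Phi_g=\eta_g\,\phi_{-2,1}\,s\,\exp\Big(-\sum_{m\ge1}H_m\Big)\qquad\text{on }\cU .
\end{equation}

\section{Proof of the Main Theorem}\label{sec:proof}

Theorem~\ref{thm:main} is the combination of the next two propositions.

\begin{proposition}\label{prop:criterion}
If the family of $g$ is integral, then $\Phi_g$ continues to a meromorphic Siegel modular form of level $N_g$ and weight $k_g$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:continuation} and~\eqref{eq:FJ}, the function $\eta_g\phi_{-2,1}s\Psi$ continues $\Phi_g$ to $\HS_2$. Transformation laws may now be checked on any nonempty open set.

On $\cU$, we see that $\Phi_g$ is invariant under integral translations and under the exchange of $\tau$ and $\omega$. The shear $Z\mapsto(\tau,z+\tau,\omega+2z+\tau)$ preserves $t$ and $\eta_g\phi_{-2,1}s$. It also preserves each $H_m$, since it replaces $(n,r)$ by $(n+r+d,r+2d)$ in~\eqref{eq:heckefourier}, leaving $4nd-r^2$ unchanged. Taking $t$ large, we find that it preserves $\Phi_g$. The exchange and the shear generate $\GL_2(\ZZ)$, so $\Phi_g(UZU^\top+B)=\Phi_g(Z)$ for all $U$ and $B$ as in Lemma~\ref{la:generators}.

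In the same way, \eqref{eq:invariance} shows that $\Gamma_0(N_g)$ preserves $\Psi$. Under this group, $\eta_g\phi_{-2,1}s$ transforms with weight $k_g$ and a character. Every generator in Lemma~\ref{la:generators}, acting in weight $k_g$, thus multiplies $\Phi_g$ by a constant. The same then holds for all of $\Gamma_0^{(2)}(N_g)$. The constants form a character, because $k_g\in\ZZ$ and $\Phi_g\ne0$.
\end{proof}

\begin{proposition}\label{prop:integral}
The family of each class in Table~\ref{tab:levels} is integral.
\end{proposition}

\begin{proof}
For 1A, all $\rho_{a,c}$ equal $2$. In the other cases, $n=n_g$ and $N=N_g$ are powers of a prime $p$. A bar denotes the inverse modulo $N$.

\emph{Case 1: $p\nmid c$.}
The vectors $\binom ac$ and $T^{a\bar c}\binom01$ generate the same subgroup, so $\rho_{a,c}(\tau)=\rho_{0,1}(\tau-a\bar c)$. This shift multiplies $q^\nu$ by $\xi^a$, where $\xi=e(-\nu\bar c)$. It is therefore enough that $\rho_{0,1}$ has integral coefficients.

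Now $\rho_{0,1}$ is the part of $\chi(g)/12+\tT_g|_2S$ with exponents below $\frac14$, and~\eqref{eq:inversion} gives the last column of Table~\ref{tab:data}. In detail, for 2A, 3A, 4B, 5A, 7AB, and 8A we insert $\Lambda_l|_2S=-\frac{l-1}{24}-q^{1/l}+O(q^{2/l})$. For 11A and 23AB we have $\tT_g|_2S=-\tT_g(\tau/p)/p$, where
\[
  \tT_{11\mathrm A}=11\big(\tfrac16+2q^2+O(q^3)\big),\qquad
  \tT_{23\mathrm{AB}}=23\big(\tfrac1{12}+q^3+q^4+O(q^6)\big).
\]
For 2B, 3B, 4A, and 4C, the form $\tT_g|_2S$ equals
\[
  -8q^{1/4},\qquad-6q^{2/9},\qquad-2q^{1/8},\qquad-4q^{3/16},
\]
respectively, times a power series in $q^{1/n}$ with constant term $1$. This settles Case~1. The four exponents just displayed are $\frac1n-\frac1N$, and $N=n$ for the other classes. For every $g$, we can therefore record that
\begin{equation}\label{eq:multiplier}
  \tT_g|_2ST^cS^{-1}=e(-c/N)\,\tT_g\qquad\text{if }n\mid c .
\end{equation}

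\emph{Case 2: $p\mid c$.}
We prove by induction on $n$ that
\begin{equation}\label{eq:claim}
  \rho_{a,c}=\begin{cases}2\,e(-ac/N),&\text{if }n\mid c;\\ 0,&\text{otherwise,}\end{cases}
\end{equation}
which is of the required form. For the classes 1A, 2A, 2B, and 4B, we already know this formula when $p\nmid c$, by Case~1 and Table~\ref{tab:data}.

Suppose that $p\mid a$. Then $\rho_{a,c}$ is the polynomial $\rho_{a/p,\,c/p}$ of the family of $g^p$, and $g^p$ lies in one of these four classes. By induction, $\rho_{a,c}$ vanishes unless $n\mid c$, in which case it equals $2e\big(-ac/(p^2N_{g^p})\big)$. For 4C, we have $p^2N_{g^p}=N$. For the other classes, $p^2N_{g^p}=pn$ is a multiple of $N$ and divides $ac$, so both sides of~\eqref{eq:claim} equal $2$.

Suppose that $p\nmid a$. Replacing $(a,c)$ by $(1,\bar ac)$ changes neither side of~\eqref{eq:claim}, since $N/n\le4$ implies $\bar a\equiv a\pmod{N/n}$. So let $a=1$. As $\smat10c1^{-1}=ST^cS^{-1}$, we have to truncate
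\[
  \frac{\chi(g)}{12}+\tT_g|_2ST^cS^{-1}.
\]
If $n\mid c$, then~\eqref{eq:multiplier} yields $\frac{\chi(g)}{12}+e(-c/N)\big(2-\frac{\chi(g)}{12}\big)$. This is $2e(-c/N)$, because $\chi(g)=0$ or $N=n$.

If $n\nmid c$, then $g$ is 4A, 4B, 4C, or 8A, and $c$ is even. For 4A and 4C, the eta quotient $\tT_g$ vanishes at the cusp $-1/c$ to order $\frac12$ and $\frac14$, respectively, by~\eqref{eq:cusps}. Hence $\rho_{1,c}=0$. For 4B and 8A, the matrix $T^4$ fixes $\binom1c$ modulo $N$. So $\rho_{1,c}$ has period $4$, and must be constant. Since $\gcd(c,n)=\gcd(c,n/2)$, formula~\eqref{eq:cusps} shows that $\Lambda_n-\Lambda_{n/2}$ has constant term $-n/48$ at this cusp. We get $\rho_{1,c}=\frac13-4\cdot\frac4{48}=0$ for 4B, and $\rho_{1,c}=\frac16-\frac8{48}=0$ for 8A.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The continuation of $\Phi_g$ rests on the estimate~\eqref{eq:remainder} and the logarithmic series. No power of $\Phi_g$ is taken, so no root has to be extracted. The zeros and poles of $\Phi_g$ can be read off from $\phi_{-2,1}$ and the products~\eqref{eq:rowproduct}.

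We used that $N_g$ is a prime power only in Proposition~\ref{prop:integral}, where it ensures that a vector modulo $N_g$ either has an invertible entry or is divisible by $p$. At the eight remaining levels there are further kinds of cusps to inspect, and we have not done so here. The corresponding polar coefficients were computed, and found to be integral, in~\cite{WW25}. It would be interesting to have a reason for their integrality that does not depend on formulas for the individual $\tT_g$.

\end{document}
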